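\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathfrak{F}}

\begin{document}
\title[Restricted tensor products for $\SL_3$]{Decomposition of Restricted Tensor
Products for $\SL_3$:\\ a short proof in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman, Doty and Martin classified the indecomposable direct summands of tensor
products of two restricted simple $\SL_3$-modules in characteristic $p$. We give a short
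proof of their theorem for all $p$, based on the decomposition of a single tensor
product. The proof also yields the exact list of exceptional tilting summands. A separate
argument recovers the rigidity of all the summands for $p\ge5$.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Let $K$ be an algebraically closed field of characteristic $p>0$, let $G=\SL_3(K)$, and
let $\F$ be the family of indecomposable direct summands of the modules $L\otimes L'$,
with $L$ and $L'$ simple of $p$-restricted highest weight. Following the work of Doty and
Henke \cite{DH} on $\SL_2$, Bowman, Doty and Martin described $\F$ in \cite{BDM1} for
$p\le3$ and in \cite{BDM2} for $p\ge5$. The aim of this paper is a short proof of the
resulting classification, Theorem A of \cite{BDM2}.

The results are stated in Section \ref{sec:main}. Theorem \ref{thm:A} is the
classification, with its exceptional tilting modules now listed explicitly. The proof in
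\cite{BDM2} uses quivers with relations, the structure of several large tilting modules,
and a six-case analysis of a two-parameter family of tensor products. We decompose only
$A\otimes A^*$, where $A$ is the $p$th truncated symmetric power of the natural module.
Its weights are small, its socle is multiplicity-free, and the trace splits off the
trivial module. Translation functors then account for all other products. The only
non-simple Weyl modules whose structure we need have length two.

Theorem \ref{thm:B} gives the rigidity and the Loewy layers of all members of $\F$ for
$p\ge5$, as in Theorem B of \cite{BDM2}. We do not rederive the edges of the Alperin
diagrams drawn there. Theorem \ref{thm:B} plays no part in the proof of Theorem
\ref{thm:A}.

Several ideas come from earlier work. Section \ref{sec:one} recasts the induction of
\cite[7.3]{BDM2}, and reduction to the smallest weights of the second alcove appears in
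\cite[8.1]{BDM2}. For $p=3$ the product $A\otimes A^*$ is decomposed in \cite[4.2]{BDM1}.
That one product should govern all the others is an instance of Gruber's translation
principle for tensor products \cite{Gr1}. We do not use that principle, whose
applications to $\SL_3$ in \cite{Gr1,Gr2} take the non-tilting summand from \cite{BDM2}.
Section \ref{sec:loewy} uses the core of a tilting module, from Ringel's appendix to
\cite{BDM1}, and a variant of Irving's bound on Loewy lengths under wall crossing,
applied much as by Andersen and Kaneda \cite{AK}.

\section{Preliminaries}\label{sec:prelim}\noindent
All modules are rational and finite dimensional. The facts in this section may be found
in \cite[II.2, II.5, II.A, II.E]{Jan}.

\subsection{}
We write weights as pairs $(a,b)$ in the basis of fundamental weights, so the simple
roots are $\alpha_1=(2,-1)$ and $\alpha_2=(-1,2)$, and $\rho=(1,1)$. The simple, Weyl,
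induced and indecomposable tilting modules are $L(\lambda)$, $\Delta(\lambda)$,
$\nabla(\lambda)$ and $T(\lambda)$. Put $\St=L((p-1)\rho)$ and $E=L(1,0)$. The weights of
$E$ are $(1,0)$, $(-1,1)$, $(0,-1)$. The Weyl character $\chi(\lambda)$ is defined for all
weights, and satisfies $\chi(w\cdot\lambda)=\det(w)\chi(\lambda)$ for $w$ in the Weyl
group. Brauer's formula reads
$\chi(\lambda)\ch V=\sum_\mu\dim V_\mu\,\chi(\lambda+\mu)$.

The words \emph{dual} and \emph{self-dual} refer to contravariant duality, which fixes
simple modules and exchanges $\Delta(\lambda)$ with $\nabla(\lambda)$. The linear dual is
written $V^*$. Twisting by the graph automorphism, $V\mapsto V^\sigma$, sends $L(a,b)$ to
$L(b,a)=L(a,b)^*$; we call this \emph{symmetry}.

\subsection{}
Tilting modules are closed under tensor products and direct summands, and
$T(\lambda+\mu)$ is a summand of $T(\lambda)\otimes T(\mu)$. In particular $T(a,b)$ is a
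summand of $E^{\otimes a}\otimes(E^*)^{\otimes b}$.

The group $\Ext^1(L(\lambda),L(\mu))$ is symmetric in $\lambda$ and $\mu$, and is
isomorphic to $\Hom(\rad\Delta(\lambda),L(\mu))$ unless $\mu>\lambda$. In the category of
modules belonging to a finite saturated set of dominant weights, the projective cover of
$L(\mu)$ has a Weyl filtration, with $\Delta(\mu)$ on top, in which $\Delta(\lambda)$
occurs $[\Delta(\lambda):L(\mu)]$ times.

\section{Alcoves and translation}\label{sec:alcoves}

\subsection{}
We keep the labels of \cite{BDM2}. In the coordinates $(x,y)=\lambda+\rho$, with
$x,y>0$, the alcoves are
\[
\begin{array}{lll}
C_1:\ x+y<p, & C_2:\ x,y<p<x+y, & C_3:\ p<x,\ x+y<2p,\\
C_4:\ y<p,\ x<2p<x+y, & C_5:\ p<x,y,\ x+y<3p, & C_6:\ 2p<x,\ x+y<3p,\\
C_7:\ x,y<2p,\ 3p<x+y, & C_8:\ y<p,\ x<3p<x+y, & C_9:\ 2p<x,\ p<y,\ x+y<4p.
\end{array}
\]
A prime on a label exchanges $x$ and $y$. The open wall between $C_i$ below and $C_j$
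above is labelled $i|j$. Within a linkage class we replace a weight by its label, and we
describe a module by listing its radical layers from the head downwards, separated by
semicolons. It is classical, and follows from the sum formula \cite[II.8.19]{Jan}, that
$\Delta(\lambda)=L(\lambda)=T(\lambda)$ for every restricted $\lambda\notin C_2$, and
that
\begin{equation}\label{eq:weyl}
\Delta(2)=[2;1],\qquad \Delta(3)=[3;2],\qquad \Delta(3')=[3';2].
\end{equation}
Hence the only extensions among $L(1),L(2),L(3),L(3')$ are between $L(2)$ and the other
three. For $p=2$ the alcove $C_2$ contains no weights.

\subsection{}\label{ss:transl}
Let $p\ge3$, and let $\nu\in C_1$ and $\nu'\in\overline{C}_1$ be weights. The translation
$T_\nu^{\nu'}V$ is the component of $V\otimes L(\gamma)$ in the linkage class of $\nu'$,
where $\gamma$ is the dominant conjugate of $\nu'-\nu$. By \cite[II.7]{Jan} this functor
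is exact and commutes with duality, and it is an equivalence if $\nu'\in C_1$. For $w$ in
the affine Weyl group with $w\cdot\nu$ dominant, it sends $\Delta(w\cdot\nu)$ to
$\Delta(w\cdot\nu')$, read as zero if $w\cdot\nu'$ is not dominant. It sends
$L(w\cdot\nu)$ to $L(w\cdot\nu')$ if $w\cdot\nu'$ lies in the upper closure of
$w\cdot C_1$, and to zero otherwise. The three types of wall therefore act as follows.
\begin{equation}\label{eq:walls}
\begin{array}{c|cccc}
\text{type} & L(1)&L(2)&L(3)&L(3')\\ \hline
1|2 & L(1|2)&0&0&0\\
2|3 & 0&L(2|3)&0&L(3'|4')\\
2|3' & 0&L(2|3')&L(3|4)&0
\end{array}
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{}\label{ss:M}
We first define the modules $M(\lambda)$. Fix $\lambda\in C_2$. The dominant weights with
$x+y<2p$ form a saturated set, which meets the linkage class of $\lambda$ in the weights
$1,2,3,3'$. Let $P$ be the projective cover of $L(2)$ for this set. By \eqref{eq:weyl} it
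has a submodule $\Delta(3)\oplus\Delta(3')$ with quotient $\Delta(2)$, so
\[
P=[2;\ 1,3,3';\ 2,2].
\]
The simple submodules of $\rad^2P$ are the points of a projective line. For
$j=1,3,3'$ let $\ell_j$ be the radical of the unique submodule of $P$ with head $L(j)$.
Then $\ell_3$ and $\ell_{3'}$ are distinct points. The projective cover of $L(1)$ contains
$L(2)$ just once, so $\ell_1$ is a point or zero. We shall see in Lemma \ref{lem:M} that
it is a third point. Choose coordinates with $\ell_3=\langle u\rangle$,
$\ell_{3'}=\langle u'\rangle$ and $\ell_1=\langle u+u'\rangle$, and put
\[
M(\lambda)=P/\langle u-u'\rangle .
\]
The point $\langle u-u'\rangle$ is the harmonic conjugate of $\ell_1$ with respect to
$\ell_3,\ell_{3'}$, so it does not depend on the coordinates. This is the definition of
\cite[6.3]{BDM2}, where $u$ and $u'$ are the paths $b_1'b_1$ and $b_2'b_2$.

For a point $\ell$, the socle of $P/\ell$ contains $L(j)$ exactly when
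$\ell_j\subseteq\ell$. Thus $M(\lambda)$ has the following shape:
\begin{equation}\label{eq:shape}
V/\rad V\cong\soc V\cong L(2),\qquad \rad V/\soc V\cong L(1)\oplus L(3)\oplus L(3').
\end{equation}
Such a module is indecomposable. It is not tilting, since the weights $3$ and $3'$ are
both maximal in it.

\begin{thm}\label{thm:A}
For every $p$, the family $\F$ consists of the following modules:
\begin{enumerate}
\item[(a)] the tilting modules $T(a,b)$ with $0\le a,b\le2p-2$;
\item[(b)] the modules $L(\lambda)$ and $M(\lambda)$, for $\lambda\in C_2$;
\item[(c)] the tilting modules $T(a,b)$ and $T(b,a)$ with $a\ge2p-1$ and either
\[
0\le b\le 3p-4-a\qquad\text{or}\qquad p-1\le b\le 6p-6-2a .
\]
\end{enumerate}
\end{thm}

\begin{rmks}
1. The modules in (a) are the regular ones of \cite{BDM2}. (The displayed definition
there has an extra shift by $\rho$; the lists in \cite{BDM1} show that (a) is intended.)

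2. Part (c) is empty for $p=2$. For odd $p$ its two ranges contain $\binom{p-1}{2}$ and
$(p-1)^2/4$ weights, so it has $(p-1)(3p-5)/2$ members. For $p=3$ they are $T(5,0)$,
$T(5,2)$ and their symmetric versions. The first range lies in $C_6$ and the wall $4|6$,
and the second lies in $\overline{C}_9$. So Theorem \ref{thm:A} contains every assertion
of \cite[Theorem A]{BDM2}. It also shows that $T(8)$ and $T(6|8)$, which are among the
modules described in \cite[Theorem B]{BDM2}, never belong to $\F$.
\end{rmks}

\begin{thm}\label{thm:B}
Let $p\ge5$. Every member of $\F$ is rigid. Up to symmetry, the non-simple tilting
members occur in the table below. It lists the layers from the head to the middle layer,
the others following by reflection. Exponents denote multiplicities.
\[
\begin{array}{ll}
T(3|4) & 2|3';\ \ 3|4\\
T(4|6) & 1|2;\ \ 4|6\\
T(4|5) & 2|3;\ \ 3'|4';\ \ 2|3,\,4|5\\
T(5|7) & 1|2;\ \ 4|6,\,4'|6';\ \ (1|2)^2,\,5|7\\
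T(7|9) & 4|5;\ \ 3'|4',\,6|8;\ \ 2|3,\,4|5,\,7|9\\
T(8|9) & 4|6;\ \ 1|2,\,5|7;\ \ 4|6,\,4'|6',\,8|9\\
T(2) & 1;\ \ 2\\
T(3) & 2;\ \ 1,3\\
T(4) & 2;\ \ 1,3,3';\ \ 2^2,4\\
T(6) & 1;\ \ 2,4;\ \ 1^2,3,3',6\\
T(5) & 2;\ \ 1,3,3';\ \ 2^2,4,4';\ \ 1^2,3^2,(3')^2,5\\
T(7) & 1;\ \ 2,4,4';\ \ 1^3,3^2,(3')^2,5,6,6';\ \ 2^2,4^2,(4')^2,7\\
T(9) & 4;\ \ 1,3,3',5,6;\ \ 2,4^2,4',7,8;\ \ 1^2,3^3,(3')^2,5^2,6^2,6',9
\end{array}
\]
\end{thm}

Theorem \ref{thm:A} is proved in Sections \ref{sec:one}--\ref{sec:tilt}, and Theorem
\ref{thm:B} in Section \ref{sec:loewy}.

\section{Tensor products with a tilting factor}\label{sec:one}\noindent
For $p=2$ all restricted simple modules are tilting, and so are their tensor products.
In this section and the next we assume $p\ge3$. The following lemma will be applied
twice.

\begin{lem}\label{lem:stable}
For each $\lambda\in C_2$ let $V_\lambda$ be an indecomposable module in the linkage
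class of $\lambda$. Suppose that translations between regular classes carry these modules
to one another, and that their translations to the walls are tilting. Then:
\begin{enumerate}
\item[(a)] the class of direct sums of tilting modules and modules $V_\lambda$ is closed
under direct summands and under tensoring with tilting modules;
\item[(b)] for any $\lambda,\mu\in C_2$, the module $V_\mu$ is a summand of
$V_\lambda\otimes T$ for some tilting module $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Closure under summands is the Krull--Schmidt theorem, so it suffices to tensor with
$E$ and $E^*$. Let $\nu\in C_1$ be linked to $\lambda$. As $\varepsilon$ runs over the
weights of $E$, the weights $\nu+\varepsilon$ are distinct, and each lies in $C_1$ or on
just one of its walls. Brauer's formula gives
$\chi(w\cdot\nu)\ch E=\sum_\varepsilon\chi(w\cdot(\nu+\varepsilon))$, so no other linkage
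class occurs in $V_\lambda\otimes E$. Therefore
\[
V_\lambda\otimes E=\textstyle\bigoplus_\varepsilon T_\nu^{\nu+\varepsilon}V_\lambda ,
\]
and each term is tilting or of the form $V_\mu$. The same argument applies to $E^*$.

(b) We have $V_\mu\cong T_\nu^{\nu'}V_\lambda$ with $\nu,\nu'\in C_1$. The dominant
conjugate $\gamma$ of $\nu'-\nu$ lies in $C_1$, so we may take $T=L(\gamma)$.
\end{proof}

By \eqref{eq:walls} the lemma applies to $V_\lambda=L(\lambda)$. Write $\mathcal L$ for
the resulting class. Every restricted simple module lies in $\mathcal L$. Hence so does
every restricted tensor product with at least one tilting factor.

\section{Tensor products with no tilting factor}\label{sec:two}

\subsection{}
The $p$th powers span a submodule $E^{[1]}=L(p,0)$ of $S^pE=\nabla(p,0)$. Since
$(p,0)\in C_3$, it follows from \eqref{eq:weyl} that
\[
A=S^pE/E^{[1]}\cong L(p-2,1).
\]
The highest weights of $A$ and $A^*$ lie in $C_2$. The weight spaces of $A$ are
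one-dimensional, and $\dim A=\binom{p+2}{2}-3\equiv-2 \pmod p$.

\begin{prop}\label{prop:key}
The module $A\otimes A^*$ is the direct sum of a tilting module and a module $M_0$ of
shape \eqref{eq:shape} in the linkage class of $0$.
\end{prop}

\begin{proof}
We begin with the character. Put $\psi=\ch E^{[1]}$ and $\psi^*=\ch (E^*)^{[1]}$. The
formulas of Pieri and Brauer give
\begin{align*}
\chi(p,0)\chi(0,p)&=\textstyle\sum_{k=0}^p\chi(k,k),\\
\chi(0,p)\psi+\chi(p,0)\psi^*&=2\chi(p,p)+2\chi(0,0)+\chi(2p,-p)+\chi(-p,2p),\\
\psi\psi^*&=3\chi(0,0)+\textstyle\sum_{\alpha}\chi(p\alpha),
\end{align*}
where $\alpha$ runs over the six roots. Moreover $\chi(-p,-p)=-\chi(p-2,p-2)$,
$\chi(-2p,p)=\chi(p,p-3)$ and $\chi(p,-2p)=\chi(p-3,p)$. Expanding
$(\chi(p,0)-\psi)(\chi(0,p)-\psi^*)$, we obtain
\begin{equation}\label{eq:char}
\ch(A\otimes A^*)=\ch\St+\sum_{k=1}^{p-3}\chi(k,k)
+\bigl(\chi(p,p-3)+\chi(p-3,p)+2\chi(0,0)\bigr).
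\end{equation}

Next, the socle of $A\otimes A^*=\End_K(A)$ is multiplicity-free. Indeed, a highest
weight vector of a simple submodule is an endomorphism of $A$ commuting with the
unipotent group $U$ generated by the positive root subgroups. It is determined by its
value on a lowest weight vector, since this generates $A$ under $U$. That value lies in a
prescribed weight space, of dimension at most one.

We now go through the linkage components, each of which is self-dual. One is $\St$. The
middle sum in \eqref{eq:char} falls into linked pairs $(k,k)\in C_1$ and
$(p-2-k,p-2-k)\in C_2$. Each pair gives a component $V$ with composition factors
$L(1),L(1),L(2)$. If $L(2)$ were in the socle of $V$, it would also be in the head and
would split off, leaving $L(1)\oplus L(1)$ in the socle. So the non-zero map
$\Delta(2)\to V$ given by a highest weight vector is injective, with cokernel
$L(1)=\Delta(1)$. Thus $V$ has a Weyl filtration, and being self-dual it is tilting.

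The last bracket in \eqref{eq:char} is $\chi(3)+\chi(3')+2\chi(1)$ for the class of $0$.
As $\dim A\ne0$ in $K$, the trace splits this component as $K\oplus M_0$. Here $M_0$ is
self-dual, with composition factors $L(1),L(2),L(2),L(3),L(3')$, and $L(1)=K$ is not in
its socle. By Steinberg's tensor product theorem $L(3)=L(0,p-3)\otimes E^{[1]}$ and
\[
\Hom_G(L(3),A\otimes A^*)\cong\Hom_G\bigl(L(0,p-3)\otimes A,\ L(p-2,p+1)\bigr).
\]
This is zero, since the highest weight of $L(0,p-3)\otimes A$ is $(p-2,p-2)$. The same
holds for $L(3')$ by symmetry. Hence the socle of $M_0$ is $L(2)$, and so is its head.
The three remaining factors do not extend one another, which gives \eqref{eq:shape}.
\end{proof}

\subsection{}
The shape \eqref{eq:shape} does not determine a module, because all but three points
$\ell$ give a quotient $P/\ell$ of this shape. Symmetry identifies the right one.

\begin{lem}\label{lem:M}
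For every $\lambda\in C_2$, the submodules $\ell_1,\ell_3,\ell_{3'}$ of \ref{ss:M} are
three distinct points. Translations between regular classes carry the modules
$M(\lambda)$ to one another, and $M_0\cong M((p-2)\rho)$.
\end{lem}

\begin{proof}
These translations are $K$-linear equivalences preserving labels, so they respect the
construction in \ref{ss:M}. We may therefore work in the class of $0$. There
$M_0\cong P/\ell$ for some point $\ell$. Since $M_0$ has simple socle, $\ell_1\ne0$ and
$\ell\ne\ell_1$.

Symmetry fixes $L(1)$ and $L(2)$ and exchanges $L(3)$ with $L(3')$. An isomorphism
$P^\sigma\to P$ thus induces a projective transformation $\phi$ of the line, fixing
$\ell_1$ and exchanging $\ell_3$ with $\ell_{3'}$. So the three points are distinct. In
the coordinates of \ref{ss:M}, $\phi$ is given by $u\leftrightarrow u'$, and its fixed
points are $\langle u\pm u'\rangle$.

Now $A\otimes A^*$ is invariant under symmetry, hence so is $M_0$. This gives
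$P/\ell\cong P/\phi(\ell)$, and such an isomorphism lifts to an automorphism of $P$. Every
endomorphism of $P$ is a scalar plus a map into the semisimple module $\rad^2P$, so it
acts on $\rad^2P$ as a scalar. Therefore $\phi(\ell)=\ell$, and
$\ell=\langle u-u'\rangle$.
\end{proof}

\begin{lem}\label{lem:wall}
If $V$ has shape \eqref{eq:shape}, its translation to any wall is tilting.
\end{lem}

\begin{proof}
We use \eqref{eq:walls}. For type $1|2$ the result is the tilting module $L(1|2)$. For
type $2|3'$, note that $V$ has a submodule $[3;2]\cong\Delta(3)$, and that the quotient
has factors $L(1),L(3'),L(2)$. The submodule translates to $\Delta(3|4)$ and the quotient
to $L(2|3')=\Delta(2|3')$. So the translate has a Weyl filtration. The dual of $V$ also has
shape \eqref{eq:shape}, so the translate has a good filtration too. Type $2|3$ is
symmetric.
\end{proof}

\subsection{}
By Lemmas \ref{lem:M} and \ref{lem:wall}, Lemma \ref{lem:stable} applies to
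$V_\lambda=M(\lambda)$. Write $\mathcal M$ for the resulting class; it contains
$A\otimes A^*$. Let $\lambda,\mu\in C_2$. By Lemma \ref{lem:stable}(b) there are tilting
modules $T,T'$ such that $L(\lambda)$ is a summand of $A\otimes T$ and $L(\mu)$ is a
summand of $A^*\otimes T'$. Then $L(\lambda)\otimes L(\mu)$ is a summand of
$A\otimes A^*\otimes T\otimes T'$, so it lies in $\mathcal M$. Together with Section
\ref{sec:one}, this shows that every non-tilting member of $\F$ is listed in Theorem
\ref{thm:A}(b).

Conversely, $L(\lambda)=L(\lambda)\otimes K$ belongs to $\F$. By Lemma
\ref{lem:stable}(b), $M(\lambda)$ is a summand of $M_0\otimes T$ for some tilting module
$T$, and hence of $A\otimes(A^*\otimes T)$. As $A^*\otimes T\in\mathcal L$, it is a
summand of $A\otimes V$, where $V$ is tilting or $V=L(\mu)$ with $\mu\in C_2$. The first
case is impossible, since $M(\lambda)\notin\mathcal L$. So $M(\lambda)\in\F$.

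\section{The tilting summands}\label{sec:tilt}\noindent
It remains to decide which tilting modules belong to $\F$. Here $p$ is arbitrary.

\subsection{}
Let $0\le a,b\le2p-2$, with $a\ge b$ by symmetry. Then $(a,b)$ is a sum of restricted
weights in one of the ways
\[
(a,0)+(0,b),\qquad (p-1,b)+(a-p+1,0),\qquad (p-1,b-p+1)+(a-p+1,p-1).
\]
Each of these weights has a coordinate $0$ or $p-1$, so it is not in $C_2$ and its simple
module is tilting. Hence $T(a,b)\in\F$.

\subsection{}
For the other weights we restrict to the Levi subgroup $H\cong\mathrm{GL}_2$ with roots
$\pm\alpha_2$. Write $T_H(a,b)$ for its indecomposable tilting modules. We use three
standard facts.
\begin{enumerate}
\item[(i)] Tilting modules restrict to tilting modules. The weight spaces of $T(\nu)$ with
weights in $\nu+\mathbb Z\alpha_2$ form an $H$-summand isomorphic to $T_H(\nu)$
\cite[\S1]{Don}.
\item[(ii)] The $H$-module $\nabla(a,b)$ has a good filtration with highest weights
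$(a,b)-i\alpha_1-j(\alpha_1+\alpha_2)$, where $0\le i\le a$ and $0\le j\le b$. This is the
classical branching rule, combined with \cite[\S1]{Don}. All these weights have first
coordinate at most $a$.
\item[(iii)] The indecomposable summands of $T_H(a_1,b_1)\otimes T_H(a_2,b_2)$ have the form
$T_H(a_1+a_2+k,\,b)$, with $k\ge0$ and $b=b_1+b_2-2k$. Such a module can occur only if
$b\ge p-1$ or $k+b\le p-2$. It does occur under this condition if
$k\le b_1,b_2\le p-1$. This is the rule for $\SL_2$; see \cite[\S1]{DH} and \cite{AP}.
\end{enumerate}

Every restricted simple module is tilting over $H$. By (i) and Lemma
\ref{lem:stable}(b), it is enough to check this for $A$. Over $H$ the module $E$ is the
sum of a line and a plane $Z$. So, up to characters of $H$, the module $A$ is the sum of
$S^jZ$ for $1\le j\le p-1$ and $S^pZ/Z^{[1]}$. These are restricted simple
$\SL_2$-modules, hence tilting. By (ii), every $H$-summand $T_H(a_1,b_1)$ of a restricted
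simple module $L(\lambda)\subseteq\nabla(\lambda)$ has $a_1\le p-1$.

\subsection{}
Let $a\ge2p-1$, and suppose $T(a,b)\in\F$. Then $(a,b)\le(2p-2)\rho$, which gives
$2a+b\le6p-6$. If $b\ge p-1$, we are in the second range of (c). Suppose $b\le p-2$. By (i)
and the last paragraph, $T_H(a,b)$ is a summand of some
$T_H(a_1,b_1)\otimes T_H(a_2,b_2)$ with $a_1,a_2\le p-1$. Now (iii) gives
\[
a+b=a_1+a_2+k+b\le3p-4,
\]
which is the first range.

Conversely, let $(a,b)$ be as in (c), and write $a=2p-2+k$. Then $b+2k\le2p-2$, and either
$b\ge p-1$ or $k+b\le p-2$. Write $b+2k=b_1+b_2$ with $|b_1-b_2|\le1$, so that
$k\le b_1,b_2\le p-1$. Consider the tilting module $L(p-1,b_1)\otimes L(p-1,b_2)$. Its
weight spaces in the coset $(2p-2,b_1+b_2)+\mathbb Z\alpha_2$ form
$T_H(p-1,b_1)\otimes T_H(p-1,b_2)$, which has $T_H(a,b)$ as a summand by (iii). By (i),
they also form the sum of the $T_H(\nu)$, taken over the $G$-summands $T(\nu)$ with $\nu$
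in this coset. Hence $T(a,b)$ is a $G$-summand. With symmetry, this completes the proof of
Theorem \ref{thm:A}. \qed

\section{The Loewy structure of the summands}\label{sec:loewy}\noindent
We now prove Theorem \ref{thm:B}, so $p\ge5$. The modules $M(\lambda)$ are rigid by
\eqref{eq:shape}. By Theorem \ref{thm:A}, a tilting member of $\F$ is, up to symmetry,
either in the table or one of the simple modules $T(1)$, $T(1|2)$, $T(2|3)$, $\St$,
$\St\otimes E^{[1]}$.

\subsection{}\label{ss:input}
We quote the radical layers of some further Weyl modules from \cite{DS,Irv}; they are
also tabulated in \cite[\S4]{BDM2}.
\[
\begin{array}{ll}
\Delta(4)=[4;\ 1,3,3';\ 2], & \Delta(3|4)=[3|4;\ 2|3'],\\
\Delta(5)=[5;\ 4,4';\ 1,3,3';\ 2], & \Delta(4|6)=[4|6;\ 1|2],\\
\Delta(6)=[6;\ 4;\ 1], & \Delta(4|5)=[4|5;\ 3'|4';\ 2|3],\\
\Delta(7)=[7;\ 3,3',5,6,6';\ 4,4';\ 1], & \Delta(5|7)=[5|7;\ 4|6,4'|6';\ 1|2].
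\end{array}
\]
For $\lambda$ on one of the four walls in the right column, $\ch T(\lambda)$ is the sum of
the $\chi(\kappa)$ over the composition factors $L(\kappa)$ of $\Delta(\lambda)$
\cite{Jen,Par}. Also $T(2(p-1)\rho+w_0\mu)$ has simple head $L(\mu)$ for restricted $\mu$
\cite[II.E.9]{Jan}. So $T(4|5)$ and $T(5|7)$ have heads $L(2|3)$ and $L(1|2)$.

Call the labels $1,3,5,6$ even and $2,4,7$ odd, ignoring primes, and give $i|j$ the parity
of $i$. By the lists above, simple modules of equal parity do not extend one another. So
if the head of a module has a single parity, its radical layers alternate in parity.

\subsection{}
The modules $T(3|4)$ and $T(4|6)$ are indecomposable and self-dual, with one composition
factor occurring once and one twice. The first cannot lie in the head or socle, so they
are uniserial.

Let $V=T(\lambda)$ be $T(4|5)$ or $T(5|7)$, with head $L(\mu)$, and write
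$\Delta(\lambda)=[\lambda;N;\mu]$. Put $R=\rad\Delta(\lambda)\subset V$, and let $Q$ be the
preimage of $L(\lambda)$ under $V\to\nabla(\lambda)$. Then
$R\subset\Delta(\lambda)\subseteq Q$, and $V/Q$ is dual to $R$. The characters show that
$Q/R$ has the factors listed in the middle layer of the table, all of the parity of $\mu$.
Hence
\[
V\supset\rad V\supset Q\supset R\supset\rad R\supset0
\]
has semisimple layers $L(\mu)$, $N$, $Q/R$, $N$, $L(\mu)$. We have
$R\subseteq\rad Q\subseteq\rad^2V$, so $Q\subseteq\rad^2V$ by parity, and then
$R\subseteq\rad^3V$. Thus this filtration is the radical series. Its layers are
palindromic and $V$ is self-dual, so $V$ is rigid.

\subsection{}
Fix a wall class and a regular class. Let $\pi$ be translation onto the wall, and $\theta$
its two-sided adjoint. By adjunction, the head of $\theta V$ arises from that of $V$ by
replacing each $L(i|j)$ with $L(i)$, and
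\begin{equation}\label{eq:head}
\theta(\rad V)\subseteq\rad\theta V .
\end{equation}
So the self-dual module $\theta L(i|j)$ has head and socle $L(i)$. From
$\ch\theta\Delta(i|j)=\chi(i)+\chi(j)$ and \ref{ss:input}, its other factors are:
\begin{equation}\label{eq:hearts}
\begin{array}{c|c|c|c|c|c}
1|2&2|3&3|4&4|5&4|6&5|7\\ \hline
2&1,3&4&1,3,5&3,3',6&7
\end{array}
\end{equation}
They have parity opposite to $i$, so they form the middle one of three layers.

For the walls in \eqref{eq:hearts} and their symmetric versions, the map
\begin{equation}\label{eq:ext}
\pi\colon\Ext^1(L(i),L(r))\to\Ext^1(L(i|j),L(r|s))
\end{equation}
is surjective. To see this, we may assume by duality that $L(r|s)$ lies in the second
layer of $\Delta(i|j)$; the target is then one-dimensional. By \ref{ss:input},
$\Delta(i)$ has a quotient $[i;r]$. Its translate is a quotient of $\Delta(i|j)$, and so
does not split.

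\begin{lem}\label{lem:theta}
Let $V$ be rigid and self-dual with simple head, and with composition factors on these
walls. Let $v_0,\dots,v_n$ be its radical layers. Then $W=\theta V$ is rigid, and its
$k$th radical layer is
\[
w_k=\textstyle\bigoplus_{i+j=k}\rad^j\theta v_i/\rad^{j+1}\theta v_i .
\]
\end{lem}

\begin{proof}
Put $V_i=\rad^iV$ and $W_i=\theta V_i$. By \eqref{eq:head} we have $W_i\subseteq\rad^iW$.
Hence, in the Grothendieck group,
\begin{equation}\label{eq:lower}
[\rad^kW]\ge\textstyle\sum_{j\ge k}[w_j].
\end{equation}

Let $f\colon W_{i+1}\to L(r)$ be a non-zero map, with adjoint $g\colon V_{i+1}\to\pi L(r)$.
By \eqref{eq:ext}, the push-out of $V_i$ along $g$ is $\pi Y$, for some extension $Y$ of a
semisimple module by $L(r)$. The adjoint $W_i\to Y$ of $V_i\to\pi Y$ extends $f$, and
$\rad^2Y=0$. So $f$ kills $\rad^3W_i$, which lies in $W_{i+1}$ because $\theta v_i$ has
three layers. Therefore $\rad^3W_i\subseteq\rad W_{i+1}$. The heads of these two modules
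have opposite parities, so in fact $\rad^3W_i\subseteq\rad^2W_{i+1}$. Iterating gives
$\rad^{m+1}W=0$, where $m=n+2$.

It follows that $\rad^kW\subseteq\soc^{m+1-k}W$. Since $v_i\cong v_{n-i}$, we have
$w_j\cong w_{m-j}$. Self-duality of $W$ and \eqref{eq:lower} now give
\[
[\soc^{m+1-k}W]=[W/\rad^{m+1-k}W]\le\textstyle\sum_{j\le m-k}[w_j]
=\sum_{j\ge k}[w_j]\le[\rad^kW].
\]
So equality holds throughout.
\end{proof}

For each wall $i|j$ in \eqref{eq:hearts}, the module $\theta T(i|j)$ is tilting, with
simple head and highest weight $j$. So it is $T(j)$. Lemma \ref{lem:theta} gives the
rigidity of $T(2),\dots,T(7)$ and their rows of the table.

\subsection{}
Finally, Donkin's tensor product formula \cite[(2.1)]{Don} gives
\[
T(7|9)=T(4'|5)\otimes E^{[1]},\qquad T(8|9)=T(4|5)\otimes E^{[1]},\qquad
T(9)=T(5)\otimes E^{[1]} .
\]
Every composition factor of these six tilting modules is $L(\nu)\otimes L(a,b)^{[1]}$ with
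$\nu$ restricted and $a+b\le3$, so that $(a,b)\in\overline{C}_1$. Let $G_1$ be the Frobenius
kernel. A subquotient which is semisimple over $G_1$ is a sum of modules
$L(\nu)\otimes Y^{[1]}$, and each $Y$ is semisimple by the linkage principle. Hence the
radical and socle series over $G$ agree with those over $G_1$. The latter commute with
tensoring by $E^{[1]}$. So the three modules are rigid, and their rows of the table are
obtained by tensoring each layer with $E^{[1]}$. This proves Theorem \ref{thm:B}. \qed

\end{document}
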